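\documentclass[global,twocolumn]{svjour}

\usepackage{amsmath}
\journalname{Applied Physics A}
\begin{document}

\title{A Complete Devil's Staircase in Dipolar Spin Ice in a Tilted $[1\bar{1}0]$ Field.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The ground states of the dipolar spin ice model are determined exactly for a strong field close to $[1\bar{1}0]$. The dipolar interaction is not truncated, exchange is included to third neighbours, and no form of order is assumed. For the standard Dy$_2$Ti$_2$O$_7$ parameters the solution holds above 0.84~T. The spins perpendicular to $[1\bar{1}0]$ form uniformly polarised sheets, which at perfect alignment give the $Q=X$ structure. When the field is tilted towards $[110]$ the system reaches $Q=0$ through a complete devil's staircase, with a plateau at every rational value of the reduced transverse magnetization. All plateau edges are found in closed form. The principal intermediate plateau lies at $1/3$ and has no Bragg intensity at $X$. Explicit bounds at non-zero temperature show that this plateau survives at 100~mK, and that the aligned model in equilibrium at 60~mK has interchain correlations far longer than those observed.

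75.10.Hk, 75.25.+z, 75.30.Kz
\end{abstract}

\section{Introduction}
\label{intro}

A field along $[1\bar{1}0]$ divides the spin ices Ho$_2$Ti$_2$O$_7$ and Dy$_2$Ti$_2$O$_7$ into two sets of chains~\cite{harris,hiroi}. The $\alpha$ chains run along the field and are polarised by it. The $\beta$ chains run along $[110]$ and have no moment in the field direction. Fennell \emph{et al.}~\cite{fennell} found that in Dy$_2$Ti$_2$O$_7$, at 60~mK and 1.5~T, the $\beta$ chains show only short range antiferromagnetic order of the $Q=X$ type. They left the interpretation to a study of the dipolar spin ice model~\cite{byron} in a field. Later experiments confirmed the partial order~\cite{fennell2,clancy}.

The theory developed since then rests on trial states and on simulation. Yoshida \emph{et al.}~\cite{yoshida} showed that polarised $\alpha$ chains exert no net force on the $\beta$ spins, and selected $Q=X$ by comparing four structures. Monte Carlo studies find a transition to this state~\cite{yoshida,melko,ruff}. They also find that a misalignment of about one degree suppresses it~\cite{melko,clancy}. McClarty \emph{et al.}~\cite{mcclarty} showed that polarised chains have exponentially screened interactions and mapped such chain states onto a two dimensional Ising model. Henelius \emph{et al.}~\cite{henelius} used a similar picture to analyse competing orders. For a $[100]$ field, Lin and Kao~\cite{lin} found a single intermediate plateau by simulation. To our knowledge the states that replace $Q=X$ in a misaligned field have not been determined. Small simulation cells cannot hold long period structures, and a comparison of chain states does not exclude other configurations.

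In this paper we solve the strong field ground state problem, including misalignment. The main step is an inequality, valid for every spin configuration, that reduces the three dimensional model to an Ising chain with convex repulsive interactions. That chain was solved by Hubbard~\cite{hubbard} and by Pokrovsky and Uimin~\cite{pokrovsky}, and its complete devil's staircase was found by Bak and Bruinsma~\cite{bak}. What is new here is the exact reduction, and hence the infinite sequence of phases in spin ice itself.

\section{Theoretical}
\label{theory}

Lengths are in units of the near neighbour distance, with $x,y,z$ along $[110]$, $[1\bar{1}0]$, $[001]$. The spins are $\mathbf S=\sigma\mathbf e$ with $\sigma=\pm1$. For integers $i,n,l$ with $n+l$ even, the sites and axes are
\begin{align*}
\beta:\quad &(i+\tfrac12,\;n,\;\sqrt2\,l),\\
&\mathbf e=(\sqrt2,\,0,\,-(-1)^{i+l})/\sqrt3,\\
\alpha:\quad &(n,\;i+\tfrac12,\;\sqrt2\,l+1/\sqrt2),\\
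&\mathbf e=(0,\,\sqrt2,\,(-1)^{i+l})/\sqrt3 .
\end{align*}
The Hamiltonian is~\cite{byron,yavorskii}
\begin{align}
H={}&\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-\mu\mathbf B\cdot\sum_i\mathbf S_i\nonumber\\
&+D\sum_{i<j}\frac{\mathbf S_i\cdot\mathbf S_j-3(\mathbf S_i\cdot\hat{\mathbf r}_{ij})(\mathbf S_j\cdot\hat{\mathbf r}_{ij})}{r_{ij}^3}.
\end{align}
The exchange constants are $J_1$, $J_2$, $J_{3a}$ (along chains) and $J_{3b}$ (across hexagons). We put $J_3=\max(|J_{3a}|,|J_{3b}|)$ and
\[
h_{x,y}=\sqrt{2/3}\,\mu B_{x,y},\qquad h_z=\mu B_z/\sqrt3 .
\]
Configurations are periodic, with arbitrary periods and $N$ spins of each type per period. The dipolar sum is the Ewald sum without a surface term, so $\mathbf B$ is the internal field. A ground state minimises the energy per spin over all such configurations.

The $\beta$ spins with $y=n$ will be called \emph{sheet} $n$. In a \emph{sheet state} all $\alpha$ spins have $\sigma=1$ and all spins of sheet $n$ have $\sigma=s_n$. The $Q=0$ structure is $s_n=1$ and the $Q=X$ structure is $s_n=(-1)^n$.

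Consider two polarised $\beta$ chains separated by $\mathbf u=(y,z)=(n,\sqrt2\,l)$. Their coupling per spin, $DA(n,l)$, follows from Poisson summation along $x$ (compare~\cite{mcclarty}). The mixed $xz$ terms are odd in $x$ and cancel, leaving
\begin{align}
A(n,l)={}&\frac{8\pi^2}{3}\sum_{p=2,4,\dots}p^2K_0(p\pi u)\nonumber\\
&-\frac43(-1)^l\sum_{p=1,3,\dots}\partial_z^2K_0(p\pi u).
\label{A}
\end{align}
Here $K_0$, and $K_1$ below, are modified Bessel functions. The largest values are $A(1,1)=0.02274$, $A(2,0)=0.002196$, $A(0,2)=-8.44\times10^{-4}$, $A(2,2)=-6.5\times10^{-5}$ and $A(1,3)=5.1\times10^{-6}$. A second Poisson summation gives the coupling $v_r=\sum_lA(r,l)$ between sheets a distance $r$ apart:
\begin{equation}
v_r=\frac{\pi^2}{3\sqrt2}\sum_{p\ge1}\sum_{q=-\infty}^{\infty}(-1)^{(p+q)r}\,w_{pq}\,\frac{e^{-\pi r\gamma_{pq}}}{\gamma_{pq}} ,
\label{v}
\end{equation}
where $\gamma_{pq}^2=p^2+q^2/2$, and $w_{pq}$ is $4p^2$ for even $p$ and $q^2$ for odd $p$. Thus $v_1=0.04550$, $v_2=0.002066$, $v_3=3.60\times10^{-5}$ and $v_4=7.9\times10^{-7}$.

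A sheet state has energy $H_0+Ne(s)$, where $H_0$ is independent of $s$ and $h_x$, and
\begin{equation}
e(s)=\sum_{r\ge1}V_r\langle s_ns_{n+r}\rangle-h_xm,\qquad m=\langle s_n\rangle .
\label{e}
\end{equation}
The brackets denote averages over $n$. The couplings are $V_r=Dv_r$ for $r\ge3$, and
\begin{align*}
V_1&=Dv_1+2(J_2/3+J_{3a}+J_{3b}),\\
V_2&=Dv_2+J_{3b}.
\end{align*}

A general configuration is described as follows. Each tetrahedron contains two consecutive spins $\sigma,\sigma'$ of a $\beta$ chain, in order of increasing $x$. We set $d=(\sigma-\sigma')/2$, and define $a$ likewise from its two $\alpha$ spins in order of increasing $y$. A tetrahedron with $d\neq0$ is a \emph{kink}. Let $N_k$ count the kinks and $N_f$ the $\alpha$ spins with $\sigma=-1$.

The $\beta$ spins of equal $x$ form a \emph{layer}. Two adjacent rows $l,l+1$ of a layer contain one spin from each sheet, and so define a sequence $s_n$. Let $\bar e$ be the mean of (\ref{e}) over all these sequences. Finally, let $\omega\ge0$ be the mean of $1-\sigma\sigma'$ over pairs of $\beta$ spins separated by $(0,0,2\sqrt2)$.

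\medskip\noindent
\textbf{Energy inequality.} \emph{Define}
\begin{align*}
\Delta_\beta&=2.35D-\tfrac23J_1-12J_3-|h_z|,\\
\Delta_\alpha&=2h_y+\tfrac43J_1-10D-8|J_2|-24J_3-2|h_z| .
\end{align*}
\emph{If $\Delta_\beta>0$, every configuration satisfies}
\begin{align}
H\ge{}&H_0+N\left(\bar e+6\times10^{-4}D\omega\right)\nonumber\\
&+\Delta_\beta N_k+\Delta_\alpha N_f ,
\label{main}
\end{align}
\emph{with equality for sheet states.}
\medskip

The proof occupies the rest of this section. Dipolar energies are given in units of $D$.

\emph{Separation of the kinks.} Replace each dipole by a uniformly polarised ball of radius $\delta$, and let $\delta\to0$ at the end. Up to a constant the dipolar energy is $\frac12(\varrho,\varrho)$. Here $\varrho$ is the magnetic charge density and $(\varrho,\varrho')=\int\varrho\,\phi'$, with $\phi'$ the periodic solution of $-\nabla^2\phi'=4\pi\varrho'$. Write $\varrho=\varrho_\beta+\varrho_0+\varrho_f$, where $\varrho_0$ describes saturated $\alpha$ chains and $\varrho_f$ has a dipole $-2\mathbf e$ at each reversed $\alpha$ spin.

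Imagine grounded conducting planes at all integer $x$, and let $\phi_c$ be the potential of the $\beta$ spins in their presence. The image of a dipole $(e_x,0,e_z)$ is $(e_x,0,-e_z)$, which is exactly the next spin of a polarised chain. The energy of the slab containing layer $i$ is therefore a constant plus the chain state energy
\[
U_i=\tfrac12\sum_{\mathbf u\ne\mathbf u'}A(\mathbf u-\mathbf u')\,\sigma_{i\mathbf u}\sigma_{i\mathbf u'} .
\]

Let $\varrho_c$ be the source of $\phi_c$, including the induced charge. Then $\varrho_s=\varrho_\beta-\varrho_c$ lies on the planes, where $\phi_c=0$, so $(\varrho_s,\varrho_c)=0$. The $\alpha$ moments also lie in these planes and do not couple to $\phi_c$. By the same image argument, the potential of $\varrho_0$ vanishes at integer $y$, so $(\varrho_0,\varrho_\beta)=0$. The dipolar energy is thus exactly a constant plus
\begin{equation}
\sum_iU_i+(\varrho_0,\varrho_f)+\tfrac12(\varrho_s+\varrho_f,\varrho_s+\varrho_f).
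\label{split}
\end{equation}
The terms $\mp2N_f/\delta^3$ in the last two parts cancel and will be dropped. The second part is then
\begin{equation}
N_f\Big[\tfrac{19}{3}\zeta(3)-2\sum_{\mathbf u\neq0}A(\mathbf u)\Big]\ge7.42\,N_f .
\label{local}
\end{equation}
The first term in the bracket comes from the spin's own chain, and $\sum A=0.0935$.

To find $\varrho_s$, take a function equal to $e^{i\mathbf k\cdot\mathbf u}$ on one plane and zero on the adjacent planes, and extend it harmonically into the two slabs. By Green's identity its integral against $\varrho_s$ equals its integral against $\varrho_\beta$. This gives $\sum d\,F_\eta(\mathbf k)e^{i\mathbf k\cdot\mathbf u}$, summed over the chains crossing the plane, with
\begin{equation}
F_\eta(\mathbf k)=\frac1{\sqrt3}\left[\frac{\sqrt2\,k}{\sinh(k/2)}+\frac{i\eta k_z}{\cosh(k/2)}\right].
\label{F}
\end{equation}
Here $\eta=(-1)^{x+l}$ is the sign of the displacement along $z$ from the chain to the centre of the tetrahedron. Hence $\varrho_s$ is carried by the kinks alone. It is an exact counterpart of the monopole charge of Ref.~\cite{cms}. As a check, (\ref{F}) gives each kink the self energy $\pi^2/2$, and two adjacent kinks on one chain the interaction $\frac{19}{3}\zeta(3)-\pi^2$. Their total, $\frac{19}{3}\zeta(3)$, is the cost of reversing one spin of an isolated chain.

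\emph{Screening of the kinks.} For neutral $\varrho$,
\[
\tfrac12(\varrho,\varrho)=\max_\phi\int\left(\varrho\phi-|\nabla\phi|^2/8\pi\right).
\]
The last term of (\ref{split}) can therefore only decrease if $\phi$ is required to vanish on a second set of planes, at half integer $x$. Charges in different planes of integer $x$ then no longer interact. Those in the same plane interact through
\[
\hat G(k)=\frac{2\pi}{k}\tanh\frac k2,\qquad G(u)=4\sum_MK_0(Mu),
\]
where $M=\pi,3\pi,5\pi,\dots$. The Bessel series below follow from the partial fractions of the hyperbolic functions, since $(k^2+M^2)^{-1}$ and $(k^2+M^2)^{-2}$ transform to $K_0(Mu)/2\pi$ and $uK_1(Mu)/4\pi M$. All these kernels decay exponentially, so periodic images are simply counted as further sites. There are three contributions.

(i) The kink--kink energy is the $\mathbf k$ sum of
$\frac12\hat G\,|\sum dF_\eta e^{i\mathbf k\cdot\mathbf u}|^2$. We discard the non-negative part that is quadratic in the second term of (\ref{F}). What remains is $\sum dd'(t_0+t_1)$ over ordered pairs, where $t_0$ is the transform of $4\pi k/(3\sinh k)$ and $t_1$ that of $(\sqrt2\pi/3)\,i(\eta-\eta')k_z/\cosh^2(k/2)$. On the diagonal $t_0=\frac73\zeta(3)>2.80$ and $t_1=0$. Elsewhere
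\begin{align*}
t_0&=\frac{4\pi^2}{3}\sum_{j\ge1}(-1)^{j+1}j^2K_0(j\pi u),\\
|t_1|&=\frac{8\sqrt2\,|z|}{3u}\sum_MM\left[MuK_0(Mu)-K_1(Mu)\right]
\end{align*}
for odd $l$, while for even $l$ the same $t_0$ applies and $t_1=0$.

The four nearest chains have $t_0=0.030$ and $|t_1|=0.096$. Since $t_1$ is odd in $z$, they contribute $4|t_1|<0.39$ to $\sum|t_0+t_1|$. The chains at $(\pm2,0)$ contribute $0.024$, and all others less than $0.01$. Using $2|dd'|\le d^2+d'^2$, the kink--kink energy is at least $2.35\sum d^2$.

(ii) A kink with $d=1$ produces the potential
\begin{align*}
\Phi&=4\sqrt{2/3}\,(1+\sqrt2\,\eta z)\,R(u),\\
R(u)&=\pi K_0(\pi u)-3\pi K_0(3\pi u)+5\pi K_0(5\pi u)-\dots
\end{align*}
Its energy with a reversed $\alpha$ spin is $-2\mathbf e\cdot\nabla\Phi$. The two $\alpha$ sites of its own tetrahedron have $u=\sqrt3/2$, where $R=0.1499$ and $R'=-0.5441$. Together they give $\chi\,da$, with
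\[
\chi=8\sqrt{\tfrac23}\left[\tfrac{4\sqrt2}{3}|R'|-\sqrt{\tfrac23}\,R\right]=5.90 .
\]
For the other sites the alternating series give
\[
2|\nabla\Phi|\le8\sqrt{\tfrac23}\left[\sqrt2\pi K_0+\pi^2|1+\sqrt2\eta z|K_1\right],
\]
with argument $\pi u$. Seen from an $\alpha$ site, there are two chains for each pair of values $|y|=\frac12,\frac32,\dots$ and $\sqrt2\eta z=1,-3,5,\dots$. The bound is below $0.50$ at $(\frac32,1)$, below $0.085$ at $(\frac12,-3)$, and below $0.021$ at each of $(\frac52,1)$ and $(\frac32,-3)$. The remaining values sum to less than $0.01$. These terms total at least $-1.3N_f$.

(iii) A reversed $\alpha$ spin has energy $-3\zeta(3)>-3.61$ with its own images in the planes. Two reversed spins interact with energy at least $-4G''(u)$, because $G''$ is the larger eigenvalue, in modulus, of the Hessian of $G$. Now $G''(1)<1.61$ and $G''(2)=0.042$, and the sum of $G''$ over all $\alpha$ sites of the plane with $u\ge2$ is below $0.11$. If $N_p$ counts adjacent reversed pairs, this contribution is at least $-3.83N_f-6.44N_p$.

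The lattice sums quoted here and below are controlled by a simple tail estimate. Each lattice has at most $1.2(u+1.5)^2$ points within a distance $u$ of any point. For $u>6$ every summand is below $15u^{3/2}e^{-\pi u}$, and those involving $A$ are below $u^{3/2}e^{-\pi u}$. Stopping at $u=6$ therefore changes the sums by less than $2\times10^{-4}$ and $10^{-5}$ respectively.

\emph{Exchange and field.} Up to a constant, the near neighbour exchange is $-g\sum(d+a)^2$ in units of $D$, with $g=2J_1/3D$. The condition $\Delta_\beta>0$ implies $g<2.35$, and so $|\chi-2g|\le6-2g$. On every tetrahedron it follows that
\[
2.35d^2+\chi da-g(d+a)^2\ge(2.35-g)d^2-(6-g)a^2 .
\]
We now use $\sum a^2=2N_f-2N_p$ and add (\ref{local}) and the remaining terms of (ii) and (iii). The coefficient of $N_p$ is $12-2g-6.44>0$. That of $N_f$ is $7.42-1.3-3.83-12+2g>2g-10$. The dipolar and $J_1$ terms thus exceed a constant plus $D\sum U_i$ by at least
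\[
(2.35D-\tfrac23J_1)N_k+(\tfrac43J_1-10D)N_f .
\]

Reversing an $\alpha$ spin costs at least $2h_y-2|h_z|$ in Zeeman energy. It changes the energy of its twelve second and twelve third neighbour bonds by at most $8|J_2|+24J_3$. The second neighbour exchange between saturated $\alpha$ chains and a $\beta$ spin cancels, by mirror symmetry in the sheet containing that spin. On the $\beta$ chains the $z$ field contributes $-h_z\sum\eta d\ge-|h_z|N_k$.

The $\beta$--$\beta$ bonds of type $J_2$, and those of type $J_{3b}$ along $y$, lie within a layer. A third neighbour bond along $(\pm1,\pm1,\pm\sqrt2)$ joins two chains in adjacent layers. We replace its product $\sigma\sigma'$ by the mean of the products for the same two chains within each layer, with an error of at most $|d|+|d'|$. Each kink is involved in eight such bonds. A bond along $(2,0,0)$ has $\sigma\sigma'\ge1-2|d|-2|d'|$, and each kink is involved in two. The total error is at most $12J_3N_k$.

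This establishes the last two terms of (\ref{main}). What is left is a sum over layers of chain state energies, in which exchange couples only rows with $|l|\le1$.

\emph{Formation of sheets.} Let $C(n,l)$ be the mean of $\sigma\sigma'$ over $\beta$ pairs separated by $(0,n,\pm\sqrt2\,l)$. Put $l_n=0$ for even $n$ and $l_n=1$ for odd $n$. The mean layer energy per spin differs from $\bar e$ by a constant, included in $H_0$, plus
\begin{equation}
\frac D2\sum_{|l|\ge2}\sum_nA(n,l)\left[C(n,l)-C(n,l_n)\right].
\label{rest}
\end{equation}
By Parseval's theorem $C(n,l)$ is the average of $\cos n\kappa\,\cos l\theta$ over a probability distribution of $(\kappa,\theta)$. In particular $\omega=1-C(0,2)$ is the average of $2\sin^2\theta$. Since $(l\pm l_n)/2$ are integers and $|\sin j\theta|\le|j\sin\theta|$ for integer $j$,
\[
|C(n,l)-C(n,l_n)|\le\tfrac14(l^2-l_n^2)\,\omega .
\]
The two terms $(0,\pm2)$ of (\ref{rest}) give $|A(0,2)|D\omega>8.4\times10^{-4}D\omega$. The others are bounded in modulus by $D\omega\sum(l^2-l_n^2)|A|/8$. This sum is below $1.7\times10^{-4}$, of which $1.3\times10^{-4}$ comes from $(\pm2,\pm2)$ and $0.2\times10^{-4}$ from $(\pm1,\pm3)$. Hence (\ref{rest}) is at least $6\times10^{-4}D\omega$, and (\ref{main}) is proved.

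\section{Results}
\label{res}

When $\Delta_\alpha$ and $\Delta_\beta$ are positive, (\ref{main}) forces $N_k=N_f=\omega=0$ in a ground state. Every ground state is then a sheet state that minimises (\ref{e}), whatever the value of $h_x$.

For $r\ge2$ define $W_r=V_{r-1}-2V_r+V_{r+1}$. The first two are
\begin{align*}
W_2&=0.0414D+2(J_2/3+J_{3a}),\\
W_3&=0.001995D+J_{3b}.
\end{align*}
The rest are purely dipolar and are all positive. To see this, note that the leading part of (\ref{v}) is $b\lambda^r$, with $b=2\pi^2/3\sqrt3$ and $\lambda=e^{-\pi\sqrt{3/2}}=0.0213$. At $r=2$ all other terms are non-negative, and they sum to $v_2-b\lambda^2=0.00034<b\lambda^2/4$. Each of them decays faster than $\lambda^r$, so $|v_r/b\lambda^r-1|<1/4$ for all $r\ge2$. Thus $v_r>2v_{r+1}>0$, and $W_r>0$ for $r\ge4$.

Let $\nu=(1-m)/2$ be the fraction of reversed sheets, and for $0\le\nu<1$ put
\begin{equation}
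h(\nu)=\sum_{r\ge2}rW_r\left(r-1-2\lfloor r\nu\rfloor\right).
\label{h}
\end{equation}

\medskip\noindent
\textbf{Ground states.} \emph{Suppose that $\Delta_\alpha$, $\Delta_\beta$, $W_2$ and $W_3$ are positive. For each fraction $\nu=p/q$ in lowest terms with $0<\nu<1$, and for}
\begin{equation}
h(\nu)<h_x<h(\nu)+2\sum_{j\ge1}jq\,W_{jq},
\label{plateau}
\end{equation}
\emph{the ground states are exactly the $q$ translates of the sheet state}
\begin{equation}
s_n=1-2\left(\lfloor(n+1)\nu\rfloor-\lfloor n\nu\rfloor\right).
\label{word}
\end{equation}
\emph{For $|h_x|>h(0)=2\sum V_r$ the ground state is $Q=0$. The intervals (\ref{plateau}) fill $[-h(0),h(0)]$ up to a set of measure zero, and $m(h_x)$ is continuous.}
\medskip

With the reduction in hand this is the result of Refs.~\cite{hubbard,pokrovsky,bak}, and we include a short derivation. Let $S_r$ be the sum of $r$ consecutive $s_n$. Since $V_j=\sum_{r>j}(r-j)W_r$,
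\begin{equation}
e(s)=\tfrac12\sum_{r\ge2}W_r\left(\langle S_r^2\rangle-r\right)-h_xm .
\label{windows}
\end{equation}
At fixed $\nu$, the mean $\langle S_r^2\rangle$ is least precisely when every block of $r$ sheets contains $\lfloor r\nu\rfloor$ or $\lceil r\nu\rceil$ reversed sheets. The sequence (\ref{word}) achieves this for all $r$ at once.

Conversely, suppose that a sequence does so. Let $L_n$ count its reversed sheets between $0$ and $n$, with sign. Any two values of $L_n-n\nu$ differ by less than one, so $L_n=\lfloor n\nu+\varphi\rfloor$ with $\varphi=\max(L_n-n\nu)$. This is a translate of (\ref{word}).

The least value of $\langle S_r^2\rangle$ is piecewise linear in $\nu$, with slope $-4r(r-1-2\lfloor r\nu\rfloor)$. The least value of (\ref{windows}) is therefore convex in $\nu$, with right derivative $2[h_x-h(\nu)]$. The function $h$ is strictly decreasing and changes only by jumps. Its jump at $p/q$ comes from the multiples of $q$ and is the width in (\ref{plateau}). The jumps sum to $2\sum r(r-1)W_r=2h(0)$, which completes the proof.

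The plateau $\nu=1/2$ is the $Q=X$ structure. It is the unique ground state, up to translation, for
\[
|h_x|<2W_2+4W_4+6W_6+\dots
\]
Table~\ref{tab} gives the fields for the standard parameters of both titanates~\cite{byron,fennell} and for the refined Dy$_2$Ti$_2$O$_7$ parameters of Ref.~\cite{yavorskii}. In each case an internal field of 1.5~T lies within the range of the proof.

\begin{table}
\caption{Parameters and ground state fields for $B_z=0$. The threshold is the value of $B_y$ above which $\Delta_\alpha>0$; it is sufficient, but not optimal. The last four rows give values of $B_x$. In the refined set $J_{3a}=J_{3b}$.}
\label{tab}
\begin{tabular}{lccc}
\hline
 & Dy & Ho & Dy, refined\\
\hline
$\mu/\mu_B$ & 10 & 10 & 9.87\\
$D$ (K) & 1.41 & 1.41 & 1.3224\\
$J_1$ (K) & 3.72 & 1.56 & 3.41\\
$J_2$ (K) & 0 & 0 & $-0.14$\\
$J_3$ (K) & 0 & 0 & 0.025\\
\hline
$\Delta_\beta$ (K) & 0.83 & 2.27 & 0.53\\
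Threshold (T) & 0.84 & 1.10 & 0.97\\
\hline
$Q=X$ ends (mT) & 21.3 & 21.3 & 4.3\\
$m=1/3$ begins (mT) & 21.3 & 21.3 & 4.3\\
$m=1/3$ ends (mT) & 24.4 & 24.4 & 34.9\\
$Q=0$ begins (mT) & 24.5 & 24.5 & 35.0\\
\hline
\end{tabular}
\end{table}

Most of the intermediate range is taken by the plateau $m=1/3$, with sheet sequence $++-$. The next widest is $m=1/2$, of width 0.07~mT, and the widths fall off as $q\lambda^q$. At 1.5~T the $Q=X$ state ends at a tilt of $0.81^\circ$ for the standard parameters. For the refined parameters it ends at $0.16^\circ$, and the $1/3$ plateau is then the widest of all. The latter angle is only indicative, because $W_2$ is a small difference of fitted constants.

The couplings can be checked against Ref.~\cite{yoshida}. At $h_x=0$ the $Q=0$ and $Q=X$ states differ by $D(v_1+v_3+\dots)=0.0642$~K per spin. Adding the surface term of a sphere, $\pi D/9\sqrt2$, gives $0.4122$~K, which is the Ewald value reported there.

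The staircase has a definite signature in neutron scattering. The reversed sheets in (\ref{word}) are those for which $np$ modulo $q$ takes one of $p$ consecutive values. Summing a geometric series, the Fourier amplitude of $s_n$ at wavevector $2\pi j\nu$ along $y$ has modulus
\[
\frac{2\,|\sin\pi j\nu|}{q\,|\sin(\pi j/q)|},\qquad j=1,\dots,q-1 .
\]
Relative to the $Q=X$ state, the Bragg intensity at $X$ is therefore $4/q^2$ for even $q$ and zero for odd $q$. Satellites with amplitude at least $(2/\pi)\cos(\pi m/2)$ appear at $X\pm m(1,\bar1,0)$. On the $1/3$ plateau the peak at $0,0,1$ is replaced by peaks at $\pm\frac13,\mp\frac13,1$. These lie outside the $(hhl)$ plane mapped in Ref.~\cite{fennell}.

Although the plateaus are narrow, the relevant thermal excitations are costly kinks. Under the same four conditions, and with $k_B=1$, put
\[
\varepsilon=T\ln(1+e^{-\Delta_\beta/T})+T\ln(1+e^{-\Delta_\alpha/T}).
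\]

\medskip\noindent
\textbf{Thermal bounds.} \emph{In the thermodynamic limit, if $[h_x-w,h_x+w]$ lies within the plateau $m_0$, the equilibrium magnetization obeys $|m-m_0|\le\varepsilon/w$. At $h_x=0$ the mean fraction $P$ of $\beta$ pairs separated by $(0,\pm1,\pm\sqrt2)$ that have equal $\sigma$ obeys $P\le\varepsilon/2W_2$.}
\medskip

Let $e_*(h_x)$ be the infimum of (\ref{e}). The positions of the kinks and reversed $\alpha$ spins fix a configuration up to one sign per $\beta$ chain, and these signs carry no extensive entropy. Summing over positions in (\ref{main}) shows that the free energy per $\beta$ spin, measured from $H_0/N$, satisfies $f\ge e_*-\varepsilon$. Keeping a single sheet state gives $f\le e_*$. As $f$ is concave in $h_x$,
\[
m\le\frac{f(h_x)-f(h_x+w)}{w}\le m_0+\frac{\varepsilon}{w},
\]
and the lower bound follows in the same way.

At $h_x=0$ the alternating sequence minimises every term of (\ref{windows}). The term $r=2$ alone then gives $\bar e\ge e_*+2W_2P$ for each configuration. The same summation now bounds the thermal average of $\exp(2W_2NP/T)$ by $\exp[N\varepsilon/T+o(N)]$. Jensen's inequality gives the second claim.

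For the standard Dy$_2$Ti$_2$O$_7$ parameters at 1.5~T and 100~mK, the magnetization at the centre of the $1/3$ plateau is within $0.003$ of $1/3$. At 60~mK and perfect alignment, $P<5\times10^{-7}$. The refined parameters give $P<4\times10^{-4}$. In equilibrium, $Q=X$ correlations between chains thus extend over at least of order $1/P$ spacings. The short range order seen in Ref.~\cite{fennell} cannot be an equilibrium property of either model in an aligned field. It must involve slow dynamics, misalignment, or terms absent from the Hamiltonian.

In conclusion, we have obtained the exact ground states of dipolar spin ice in a strong field near $[1\bar{1}0]$, and shown that $Q=X$ and $Q=0$ are the ends of a complete devil's staircase. Some questions remain open. The proof does not reach weak fields or the $[100]$ direction, and the thermal bounds do not establish true long range order at $T>0$. The staircase is an equilibrium effect in the internal field, and we do not identify it with the hysteretic steps of Ref.~\cite{fennell}. A direct test would be to cool a crystal slowly in a tilted field, allowing for demagnetization, and to search for the satellites at $\pm\frac13,\mp\frac13,1$.

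\section{Acknowledgements}
\label{ack}
The first set of conducting planes in Section~\ref{theory} is an electrostatic form of the reflection positivity method, developed for Coulomb and dipolar lattice systems in Refs.~\cite{fils,giuliani}. The treatment of polarised chains as elementary units follows Refs.~\cite{hiroi,mcclarty,henelius}.

\begin{thebibliography}{99}
\bibitem{harris} M.J. Harris \emph{et al.}, Phys. Rev. Lett. \textbf{79}, 2554 (1997).
\bibitem{hiroi} Z. Hiroi, K. Matsuhira, M. Ogata, J. Phys. Soc. Jpn. \textbf{72}, 3045 (2003).
\bibitem{fennell} T. Fennell \emph{et al.}, Appl. Phys. A \textbf{74}, S889 (2002).
\bibitem{byron} B.C. den Hertog, M.J.P. Gingras, Phys. Rev. Lett. \textbf{84}, 3430 (2000).
\bibitem{fennell2} T. Fennell \emph{et al.}, Phys. Rev. B \textbf{72}, 224411 (2005).
\bibitem{clancy} J.P. Clancy \emph{et al.}, Phys. Rev. B \textbf{79}, 014408 (2009).
\bibitem{yoshida} S. Yoshida, K. Nemoto, K. Wada, J. Phys. Soc. Jpn. \textbf{73}, 1619 (2004).
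\bibitem{melko} R.G. Melko, M.J.P. Gingras, J. Phys.: Condens. Matter \textbf{16}, R1277 (2004).
\bibitem{ruff} J.P.C. Ruff, R.G. Melko, M.J.P. Gingras, Phys. Rev. Lett. \textbf{95}, 097202 (2005).
\bibitem{mcclarty} P.A. McClarty \emph{et al.}, Phys. Rev. B \textbf{92}, 094418 (2015).
\bibitem{henelius} P. Henelius \emph{et al.}, Phys. Rev. B \textbf{93}, 024402 (2016).
\bibitem{lin} S.-C. Lin, Y.-J. Kao, Phys. Rev. B \textbf{88}, 220402 (2013).
\bibitem{hubbard} J. Hubbard, Phys. Rev. B \textbf{17}, 494 (1978).
\bibitem{pokrovsky} V.L. Pokrovsky, G.V. Uimin, J. Phys. C \textbf{11}, 3535 (1978).
\bibitem{bak} P. Bak, R. Bruinsma, Phys. Rev. Lett. \textbf{49}, 249 (1982).
\bibitem{yavorskii} T. Yavors'kii, T. Fennell, M.J.P. Gingras, S.T. Bramwell, Phys. Rev. Lett. \textbf{101}, 037204 (2008).
\bibitem{cms} C. Castelnovo, R. Moessner, S.L. Sondhi, Nature \textbf{451}, 42 (2008).
\bibitem{fils} J. Fr\"ohlich, R.B. Israel, E.H. Lieb, B. Simon, J. Stat. Phys. \textbf{22}, 297 (1980).
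\bibitem{giuliani} A. Giuliani, J. Stat. Phys. \textbf{134}, 1059 (2009).
\end{thebibliography}

\end{document}
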